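\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\e{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\LR}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title{A short proof of the lifespan estimates for\\
one dimensional semilinear wave equations\\ with characteristic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kitamura, Takamura and Wakasa determined the lifespan of small classical solutions
of one dimensional semilinear wave equations with characteristic weights.
We give a short proof of all their estimates, which treats all exponents of the weight at once.
Existence follows from one contraction in the unweighted supremum norm.
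Blow-up follows by bisecting characteristic rectangles.
When the initial speed has zero integral, the proof needs no sign condition on the data.
\end{abstract}

\section{Introduction}

The general theory of Li, Yu and Zhou \cite{LYZ} bounds from below the lifespan of small solutions
of nonlinear wave equations in one space dimension. Its optimality is tested on the model
$u_{tt}-u_{xx}=|u|^p$, for which Kato \cite{Kato} proved blow-up for every $p>1$ and
Zhou \cite{Zhou} found the sharp lifespan.
This paper concerns the non-autonomous model
\begin{equation}\label{IVP}
\left\{
\begin{array}{ll}
u_{tt}-u_{xx}=F(x,t)|u|^p & \mbox{in }\R\times(0,\infty),\\
u(x,0)=\e f(x),\quad u_t(x,0)=\e g(x) & \mbox{for }x\in\R,
\end{array}
\right.
\end{equation}
with the characteristic weight
\[
F(x,t)=\LR{t+\LR{x}}^{-1-a}\LR{t-\LR{x}}^{-1-b},\qquad \LR{x}:=\sqrt{1+x^2}.
\]
Throughout, $p>1$, $a,b\in\R$, $\e>0$, and $f\in C_0^2(\R)$, $g\in C_0^1(\R)$ are supported in $[-R,R]$ with $R>1$.
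Zhou's equation is the case $a=b=-1$. The case $a=p-2$, $b=-1$ corresponds to the scale-invariant damping
studied in \cite{Wakasa,KaTW}, and purely spatial weights are studied in \cite{KMT}.

Kitamura, Takamura and Wakasa \cite{KTW} estimated the lifespan of (\ref{IVP}) for all $(a,b)$.
Their answer is given by the two functions
\[
T_1(c,\e):=\left\{
\begin{array}{ll}
\exp(c\e^{-(p-1)}) & \mbox{if } a>0,\ a+b=0,\ \mbox{ or }\ a=0,\ b>0,\\
\exp(c\e^{-(p-1)/2}) & \mbox{if } a=b=0,\\
c\e^{-(p-1)/(-a)} & \mbox{if } a<0,\ b>0,\\
\phi_1^{-1}(c\e^{-(p-1)}) & \mbox{if } a<0,\ b=0,\\
c\e^{-(p-1)/(-a-b)} & \mbox{if } a+b<0,\ b<0
\end{array}\right.
\]
and
\[
T_2(c,\e):=\left\{
\begin{array}{ll}
\exp(c\e^{-(p-1)}) & \mbox{if } a=0,\ b>0,\\
\exp(c\e^{-p(p-1)}) & \mbox{if } a>0,\ a+b=0,\\
\exp(c\e^{-p(p-1)/(p+1)}) & \mbox{if } a=b=0,\\
c\e^{-(p-1)/(-a)} & \mbox{if } a<0,\ b>0,\\
\psi_1^{-1}(c\e^{-p(p-1)}) & \mbox{if } a<0,\ b=0,\\
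c\e^{-p(p-1)/(-pa-b)} & \mbox{if } a<0,\ b<0,\\
\psi_2^{-1}(c\e^{-p(p-1)}) & \mbox{if } a=0,\ b<0,\\
c\e^{-p(p-1)/(-a-b)} & \mbox{if } a>0,\ a+b<0,
\end{array}\right.
\]
where
\[
\phi_1(s)=s^{-a}\log(2+s),\quad \psi_1(s)=s^{-pa}\log(2+s),\quad \psi_2(s)=s^{-b}\log^{p-1}(2+s).
\]
We shall prove the following five theorems. Each holds for $0<\e\le\e_0$, and the positive constants
$\e_0,c,C$ depend only on $f,g,p,a,b,R$.
In the last four we assume that $a\le0$ or $a+b\le0$, which is where $T_1$ and $T_2$ are defined.

\begin{thm}\label{global}
If $a>0$ and $a+b>0$, then (\ref{IVP}) has a unique solution $u\in C^2(\R\times[0,\infty))$.
\end{thm}

\begin{thm}\label{lower1}
If $\int_\R g\,dx\ne0$ and $T\le T_1(c,\e)$, then (\ref{IVP}) has a unique solution $u\in C^2(\R\times[0,T))$.
\end{thm}

\begin{thm}\label{lower2}
If $\int_\R g\,dx=0$ and $T\le T_2(c,\e)$, then (\ref{IVP}) has a unique solution $u\in C^2(\R\times[0,T))$.
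\end{thm}

\begin{thm}\label{upper1}
If $\int_\R g\,dx>0$ and $T\ge T_1(C,\e)$, then (\ref{IVP}) has no solution $u\in C^2(\R\times[0,T))$.
\end{thm}

\begin{thm}\label{upper2}
If $\int_\R g\,dx=0$, $(f,g)\not\equiv(0,0)$ and $T\ge T_2(C,\e)$, then (\ref{IVP}) has no solution
$u\in C^2(\R\times[0,T))$.
\end{thm}

These are Theorems 1.1--1.5 of \cite{KTW}, except that the last one is proved there only for
$f\ge0$, $f\not\equiv0$, $g\equiv0$.

To our knowledge, the proof in \cite{KTW} is the only one in the literature; see also the survey \cite{Takamura}.
Its existence part uses two function spaces and three a priori estimates, with a subdivision of the light cone
and of the $(a,b)$-plane. Its blow-up part has fourteen cases. They are handled by John's iteration \cite{John}
with comparison functions adapted to the case, and three of them also use the slicing method of
Agemi, Kurokawa and Takamura \cite{AKT}. Recent short proofs for related problems, such as \cite{SST,LRST},
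also rest on iteration and slicing.

Here all the estimates come from one relation,
\[
\e^{p(p-1)}N(T)^{p-1}E(T)\asymp1.
\]
Up to constants, $E(T)$ is the integral of $F$ over the light cone until time $T$, and $N(T)$ is its integral
over the support of the free solution. The values of $a$ and $b$ matter only when these two integrals are evaluated.
The main new step is Lemma \ref{key}: on every interior characteristic rectangle $Q$, the product of
$(\min_Qu)^{p-1}$ and the weighted area of $Q$ is bounded by a constant.

\begin{rem}\rm
Several ingredients are borrowed. The pointwise approach is John's, and solving for $u-\e u^0$, where $u^0$ is the
free solution, follows \cite{KMT,KTW}. Lemma \ref{bisect} is a special case of the classical fact that a totally
positive density is positively quadrant dependent (Lehmann \cite{Lehmann}); we include its proof.
Lemma \ref{key} can be viewed as John's iteration with slices chosen by the weight itself.
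Its use of a supremum is in the spirit of doubling arguments such as \cite{PQS}.
\end{rem}

\begin{rem}\rm
The summaries in the introduction of \cite{KTW} and in \cite{Takamura} attach $T_1$ to the condition
$\int_\R g\,dx\neq0$, whereas the blow-up theorem of \cite{KTW}, like Theorem \ref{upper1}, assumes a positive integral.
The next proposition shows that positivity cannot be dropped in general. It is not used in the proofs of the theorems.
We claim no upper bound when the integral is negative.
\end{rem}

\begin{prop}\label{negative}
If $a>0$, $a+b=0$ and $\int_\R g\,dx<0$, then (\ref{IVP}) has a solution $u\in C^2(\R\times[0,\infty))$
for all small $\e$.
\end{prop}

Section 2 fixes the notation and evaluates the two integrals. Existence is proved in Section 3, blow-up in
Section 4, and Proposition \ref{negative} in Section 5.

\section{Preliminaries}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $f,g,p,a,b,R$, and $X\asymp Y$ if
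$X\lesssim Y\lesssim X$. The indicator function of a set $D$ is $\chi_D$. Put
\[
M:=\frac12\int_\R g\,dx,\qquad h_\pm(x):=\frac12\Big(f(x)\pm\int_{-\infty}^xg(y)\,dy\Big).
\]
The free solution with data $(f,g)$ is $u^0(x,t)=h_+(x+t)+h_-(x-t)$. It is bounded, it vanishes outside
$\Omega:=\{|x|\le t+R\}$, and it equals $M$ for $t-|x|\ge R$. If $M=0$, then $h_\pm$ vanish outside $(-R,R)$
and $u^0$ vanishes outside $\Sigma:=\{|t-|x||\le R\}$.

By d'Alembert's formula, a $C^2$ solution of (\ref{IVP}) satisfies
\begin{equation}\label{IE}
u=\e u^0+L(|u|^p),\qquad
L(V)(x,t):=\frac12\int_0^t\int_{x-t+s}^{x+t-s}(FV)(y,s)\,dy\,ds.
\end{equation}
Conversely, a continuous solution of (\ref{IE}) is a $C^2$ solution of (\ref{IVP}), because $L$ maps $C^0$ into
$C^1$ and $C^1$ into $C^2$, and $s\mapsto|s|^p$ is $C^1$.
Uniqueness follows from Gronwall's inequality on each backward triangle.

We use the coordinates $\al=t+x$, $\be=t-x$, and write $v[\al,\be]$ for $v(x,t)$. Then
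\begin{equation}\label{Lchar}
L(V)[\al,\be]=\frac14\iint_{\al'\le\al,\ \be'\le\be,\ \al'+\be'\ge0}(FV)[\al',\be']\,d\al'd\be'.
\end{equation}
In particular, {\it if $V\ge0$, then $L(V)$ is nonnegative and nondecreasing in $\al$ and in $\be$.}
The weight $F$ is even in $x$. Since $0\le\LR{x}-|x|\le1$, and $\LR{s+\sigma}\asymp\LR{s}$ for $|\sigma|\le1$, we have
\begin{equation}\label{weight}
F[\al,\be]\asymp\LR{\al}^{-1-a}\LR{\be}^{-1-b}\quad\mbox{for } |\be|\le\al,\mbox{ that is, for }x,t\ge0.
\end{equation}
Accordingly, we define a measure on the $(\al,\be)$-plane by
\[
d\mu:=\rho\,d\al\,d\be,\qquad\rho(\al,\be):=\LR{\al}^{-1-a}\LR{\be}^{-1-b}\chi_{\{\be\le\al\}},
\]
and set
\[
A(T):=\int_R^T\frac{d\al}{\LR{\al}^{1+a}},\quad
B(T):=\int_R^T\frac{d\be}{\LR{\be}^{1+b}},\quad
E(T):=\mu([R,T]^2)=\int_R^TB\,dA.
\]

\begin{lem}\label{orders}
For $T\ge2R$, the following orders hold in the sense of $\asymp$.
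\[
\begin{array}{l|c|c|c}
 & A(T) & E(T) & A(T)^{p-1}E(T)\\ \hline
a>0,\ a+b>0 & 1 & 1 & 1\\
a>0,\ a+b=0 & 1 & \log T & \log T\\
a>0,\ a+b<0 & 1 & T^{-a-b} & T^{-a-b}\\
a=0,\ b>0 & \log T & \log T & \log^pT\\
a=0,\ b=0 & \log T & \log^2T & \log^{p+1}T\\
a=0,\ b<0 & \log T & T^{-b} & T^{-b}\log^{p-1}T\\
a<0,\ b>0 & T^{-a} & T^{-a} & T^{-pa}\\
a<0,\ b=0 & T^{-a} & T^{-a}\log T & T^{-pa}\log T\\
a<0,\ b<0 & T^{-a} & T^{-a-b} & T^{-pa-b}
\end{array}
\]
In particular $A(T)\lesssim E(T)$. The orders of $A$ and $E$ do not change if $[R,T]$ is replaced by
$[-R,2T+R]$ in their definitions.
\end{lem}

\begin{proof}
All the functions are positive and continuous on $[2R,\infty)$, so only large $T$ matters.
With either lower limit $\pm R$, the order of $B(\al)$ for large $\al$ is $1$, $\log\al$ or $\al^{-b}$,
according as $b>0$, $b=0$ or $b<0$. The same holds for $A$ with $a$ in place of $b$.
Integrating $\al^{-1-a}B(\al)$ gives the column for $E$.
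No entry changes its order when $T$ is replaced by $2T+R$.
\end{proof}

Finally, we define the continuous increasing function
\[
\Lambda(T):=\e^{p(p-1)}N(T)^{p-1}E(T),\qquad
N:=\left\{\begin{array}{ll}E&\mbox{if }M\ne0,\\ A&\mbox{if }M=0.\end{array}\right.
\]
Thus $\Lambda=(\e^{p-1}E)^p$ if $M\neq0$. Let $j=1$ if $M\ne0$, and $j=2$ if $M=0$.
Suppose that $a\le0$ or $a+b\le0$. For each $c>0$ we have $T_j(c,\e)>2R$ when $\e$ is small, and substitution
in the table gives
\begin{equation}\label{dictionary}
\Lambda(T_j(c,\e))\asymp c^{\theta}.
\end{equation}
Here $\theta>0$ depends only on $p,a,b,j$, and the implicit constants do not depend on $c$.

\section{Proofs of Theorems \ref{global}, \ref{lower1} and \ref{lower2}}

\begin{prop}\label{exist}
There is $c_0>0$, independent of $\e$ and $T$, such that (\ref{IVP}) has a solution in $C^2(\R\times[0,T])$
whenever $T\ge2R$ and $\Lambda(T)\le c_0$.
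\end{prop}

\begin{proof}
Let $\|\cdot\|$ be the supremum norm on $\R\times[0,T]$, and evaluate $A,E,N,\Lambda$ at $T$.
In the part of $\Omega$ where $x\ge0$ and $0\le t\le T$, we have $-R\le\be\le\al\le2T+R$.
The evenness of $F$, (\ref{weight}) and Lemma \ref{orders} therefore give
\[
\begin{aligned}
\|L(\chi_\Omega)\|&\lesssim\mu([-R,2T+R]^2)\lesssim E,\\
\|L(\chi_\Sigma)\|&\lesssim\mu([-R,2T+R]\times[-R,R])\lesssim A.
\end{aligned}
\]
Hence $\|L(|u^0|^q)\|\lesssim N$ for $q=p-1$ and $q=p$.

For $\eta>0$, let $X$ be the complete metric space of all $U\in C(\R\times[0,T])$ that vanish outside $\Omega$
and satisfy $\|U\|\le\eta$. Put $\Phi(U):=L(|\e u^0+U|^p)$. This function is continuous and vanishes outside $\Omega$.
For $U,V\in X$, the bounds above and the mean value theorem give
\[
\begin{aligned}
\|\Phi(U)\|&\le C_1(\e^pN+\eta^pE),\\
\|\Phi(U)-\Phi(V)\|&\le C_1(\e^{p-1}N+\eta^{p-1}E)\|U-V\|,
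\end{aligned}
\]
with $C_1$ independent of $\e,\eta,T$. Choose $\eta:=2C_1\e^pN$. Since $N\lesssim E$,
\[
\eta^{p-1}E=(2C_1)^{p-1}\Lambda\qquad\mbox{and}\qquad(\e^{p-1}N)^p\lesssim\Lambda.
\]
So if $c_0$ is small, both $\eta^{p-1}E$ and $\e^{p-1}N$ are at most $1/(4C_1)$.
Then $\Phi$ is a contraction of $X$ into itself, and its fixed point $U$ gives the solution $u=\e u^0+U$ of (\ref{IE}).
\end{proof}

\begin{proof}[Proofs of Theorems \ref{global}, \ref{lower1} and \ref{lower2}]
If $a>0$ and $a+b>0$, then $\Lambda(T)\lesssim\e^{p(p-1)}$ for all $T\ge2R$. For small $\e$, Proposition \ref{exist}
applies to every such $T$, and by uniqueness the solutions fit together.
Otherwise, (\ref{dictionary}) allows us to fix $c$ so that $\Lambda(T_j(c,\e))\le c_0$ for all small $\e$,
and Proposition \ref{exist} applies with $T=T_j(c,\e)$.
\end{proof}

\section{Proofs of Theorem \ref{upper1} and Theorem \ref{upper2}}

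A {\it rectangle} is a product of two compact intervals in the $(\al,\be)$-plane, possibly degenerate.

\begin{lem}\label{bisect}
Every rectangle $Q$ contains a point $(\al_*,\be_*)$ such that the rectangles
\[
Q_-:=Q\cap\{\al\le\al_*,\ \be\le\be_*\},\qquad Q_+:=Q\cap\{\al\ge\al_*,\ \be\ge\be_*\}
\]
satisfy $\mu(Q_\pm)\ge\mu(Q)/4$.
\end{lem}

\begin{proof}
Since $\mu$ has a density, we can choose the point so that each of the lines $\al=\al_*$ and $\be=\be_*$
cuts $Q$ into two parts of equal measure. Then $Q_-$ and $Q_+$ have the same measure $m$, and each of the other
two pieces has measure $m':=\mu(Q)/2-m$. For $\al_1\le\al_2$ and $\be_1\le\be_2$ we have
\[
\rho(\al_1,\be_2)\rho(\al_2,\be_1)\le\rho(\al_1,\be_1)\rho(\al_2,\be_2).
\]
Indeed, if the left side is not zero, then $\be_1\le\be_2\le\al_1\le\al_2$, and the two sides are equal.
Integration over $(\al_1,\be_1)\in Q_-$ and $(\al_2,\be_2)\in Q_+$ gives $(m')^2\le m^2$.
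Hence $m\ge\mu(Q)/4$.
\end{proof}

\begin{lem}\label{key}
Let $\kappa>0$, and let $v\ge0$ be a continuous function on $[R,T]^2$ such that
\[
v(\al,\be)\ge\kappa\iint_{[R,\al]\times[R,\be]}v^p\,d\mu\quad\mbox{for all }(\al,\be)\in[R,T]^2.
\]
Then every rectangle $Q\subset[R,T]^2$ satisfies
\[
k(Q):=\kappa\,\mu(Q)\Big(\min_Qv\Big)^{p-1}\le4^{p/(p-1)}.
\]
\end{lem}

\begin{proof}
The supremum $K$ of $k(Q)$ over all such $Q$ is finite, because $v$ is bounded.
Take $Q_\pm$ from Lemma \ref{bisect}. For $(\al,\be)\in Q_+$, the domain of integration contains $Q_-$. Hence
\[
\min_{Q_+}v\ge\kappa\,\mu(Q_-)\Big(\min_Qv\Big)^p\ge\frac{k(Q)}4\min_Qv.
\]
Since also $\mu(Q_+)\ge\mu(Q)/4$, we obtain $K\ge k(Q_+)\ge(k(Q)/4)^p$.
Taking the supremum over $Q$ gives $K\ge(K/4)^p$, that is, $K\le4^{p/(p-1)}$.
\end{proof}

\begin{prop}\label{blowup}
Let $M\ge0$ and $(f,g)\not\equiv(0,0)$. If $T\ge2R$ and (\ref{IVP}) has a solution $u\in C^2(\R\times[0,T])$,
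then $\Lambda(T)\lesssim1$.
\end{prop}

\begin{proof}
Put $U:=L(|u|^p)$. The rectangle $[R,T]\times[-R,T]$ lies in $\{0\le t\le T\}$.
By (\ref{Lchar}) and (\ref{weight}), at each of its points
\begin{equation}\label{frame}
U[\al,\be]\ge\kappa\iint_{[R,\al]\times[-R,\be]}|u|^p\,d\mu,
\end{equation}
where $\kappa>0$ depends only on $a$ and $b$. On $[R,T]^2$ we have $u=\e M+U\ge U\ge0$.
So Lemma \ref{key} applies to $u$ and gives
\begin{equation}\label{universal}
\mu(Q)\Big(\min_Qu\Big)^{p-1}\lesssim1\quad\mbox{for every rectangle }Q\subset[R,T]^2.
\end{equation}

If $M>0$, take $Q=[R,T]^2$. Since $u\ge\e M$ there, we get $\e^{p-1}E(T)\lesssim1$, which is the claim.

Let $M=0$. Choose $S\in(R,T)$ with $A(S)=A(T)/2$, and put
\[
Q:=[S,T]\times[R,T],\qquad\eta:=U[S,R].
\]
As $B$ is increasing,
\[
\mu(Q)=\int_S^TB\,dA\ge B(S)A(S)\ge\int_R^SB\,dA,
\]
so $\mu(Q)\ge E(T)/2$. The monotonicity of $U$ gives $u=U\ge\eta$ on $Q$. Therefore (\ref{universal}) yields
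\begin{equation}\label{etaE}
\eta^{p-1}E(T)\lesssim1.
\end{equation}

It remains to bound $\eta$ from below. The waves $h_\pm$ are not both identically zero, and the reflection $x\mapsto-x$
preserves the equation and exchanges their roles. So we may assume from the start that $h_-\not\equiv0$.
For $\al\ge R$ we have $u^0[\al,\be]=h_-(-\be)$. Hence there are $\delta>0$ and an interval $J\subset[-R,R]$
of positive length, depending only on the data, such that $|u^0|\ge2\delta$ on $[R,\infty)\times J$.

If $\eta\ge\delta\e$, then $A\lesssim E$ and (\ref{etaE}) give
$\Lambda(T)\lesssim(\e^{p-1}E(T))^p\lesssim1$.
If $\eta<\delta\e$, then $0\le U<\delta\e$ on $[R,S]\times J$ by monotonicity, and so $|u|\ge\delta\e$ there.
Now (\ref{frame}) at the point $(S,R)$ gives
\[
\eta\ge\kappa(\delta\e)^p\mu([R,S]\times J)\gtrsim\e^pA(S)=\e^pA(T)/2.
\]
Inserting this in (\ref{etaE}), we obtain $\Lambda(T)\lesssim1$ again.
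\end{proof}

\begin{proof}[Proofs of Theorem \ref{upper1} and Theorem \ref{upper2}]
Suppose that a solution exists on $\R\times[0,T)$ with $T\ge T_j(C,\e)>2R$.
Proposition \ref{blowup} and the continuity of $\Lambda$ give $\Lambda(T_j(C,\e))\lesssim1$.
By (\ref{dictionary}) this means $C^\theta\lesssim1$, which is false once $C$ is fixed large enough.
\end{proof}

\section{Proof of Proposition \ref{negative}}

Here $b=-a<0$ and $M<0$. Let $m_0:=\sup|u^0|\ge|M|$ and $H(s):=\min\{|s|,2m_0\e\}^p$.
As $H$ is globally Lipschitz and $H(0)=0$, Picard iteration gives a continuous function $u$ on $\R\times[0,\infty)$,
vanishing outside $\Omega$, such that $u=\e u^0+U$ with $U:=L(H(u))$. Set
\[
W(\tau):=\e|M|-U[\tau,\tau],\qquad Z(\tau):=\tau^{a/2}W(\tau)\qquad(\tau\ge R).
\]
It suffices to show that $W>0$. Indeed, monotonicity then gives $0\le U\le\e|M|$ everywhere.
Thus $|u|\le2m_0\e$ and $H(u)=|u|^p$, so $u$ solves (\ref{IE}).

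The function $W$ is $C^1$ and $W\le\e|M|$. Since $H\lesssim\e^p$, we have $W(R)\ge\e|M|/2$ for small $\e$.
Suppose that $Z$ is nondecreasing on $[R,\tau]$, as is trivially true for $\tau=R$. Then
\[
\e\lesssim\tau^{a/2}W(\tau),\qquad 0<W(\be)\le(\tau/\be)^{a/2}W(\tau)\quad\mbox{for }R\le\be\le\tau.
\]
For these $\be$, the monotonicity of $U$ places $-u[\tau,\be]$ and $-u[\be,\tau]$ between $W(\tau)$ and $W(\be)$.
So $H(u)\lesssim\e^{p-1}W(\be)$ at these two points. Differentiating (\ref{Lchar}), and using (\ref{weight})
and the evenness of $F$, we get
\[
\begin{aligned}
-W'(\tau)&=\frac14\int_{-R}^\tau\big\{(FH(u))[\tau,\be]+(FH(u))[\be,\tau]\big\}\,d\be\\
&\lesssim\tau^{-1-a}\Big(\e^p+\e^{p-1}\int_R^\tau\be^{a-1}W(\be)\,d\be\Big)
\lesssim\e^{p-1}\frac{W(\tau)}\tau.
\end{aligned}
\]
For $\e$ small, independently of $\tau$, the left side is therefore less than $aW(\tau)/(2\tau)$, that is, $Z'(\tau)>0$.
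By continuity, $Z$ is nondecreasing on all of $[R,\infty)$. Hence $W>0$. \qed

\end{document}
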